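\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\setminus}{\smallsetminus}

\def\A{\mathfrak{A}}
\def\B{\mathfrak{B}}
\def\C{\mathfrak{C}}
\def\F{\mathfrak{F}}
\def\E{\mathbf{E}}
\def\Log{\operatorname{Log}}
\def\supp{\operatorname{supp}}
\def\alt{\mathsf{alt}}
\def\cp{\mathsf{cp}}
\def\nx{{\bigcirc}}
\newcommand{\ax}[1]{\mathsf{#1}}

\begin{document}

\title{Counting the neighborhood complete and incomplete maximal extensions of congruential modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gyenis and Krawczyk proved that continuum many C-Post complete congruential modal logics are neighborhood complete. We determine how many complete and how many incomplete C-Post complete logics lie above any consistent logic with axioms of modal depth at most one. There are three possibilities: only Makinson's logics occur; there are continuum many and all are complete; or there are continuum many of each kind. In the last two cases continuum many are strongly complete and are determined by a single countable frame. We also compute both numbers for every combination of the axioms $\ax{M},\ax{C},\ax{N},\ax{P},\ax{D},\ax{T},\ax{B},\ax{4},\ax{5}$. The trichotomy fails at depth two: some finitely axiomatized logic of that depth has continuum many C-Post complete extensions, none of them complete.
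\end{abstract}

\section{The problem}

By a theorem of Makinson \cite{Makinson}, a consistent modal logic whose operator is monotone or antitone is valid in one of the four two-element modal algebras. Humberstone \cite{Humberstone} observed that congruentiality is not enough for this. Fritz \cite{Fritz} then found continuum many logics that are C-Post complete, that is, maximal among the consistent congruential logics; another such family, with a deduction theorem, appears in \cite{GMO}. Fritz asked how many C-Post complete logics are neighborhood complete, and how many are not. Both numbers are now known to be $2^{\aleph_0}$. Krawczyk \cite{Krawczyk} obtained continuum many with no neighborhood frames, and Gyenis and Krawczyk \cite[Theorem 2.3]{GK} obtained continuum many that are logics of countable frames.

These theorems count the maximal extensions of the least congruential logic $\E$. Makinson's theorem shows that one additional axiom can reduce the two numbers to at most four and zero. Which axioms do so? The logics of \cite{GK} contain $\Box\top$, but that paper does not address, for instance, $\Box p\to p$ or $\Box p\land\Box q\to\Box(p\land q)$. We therefore ask Fritz's two questions above a given logic $L$.

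We answer them for every consistent \emph{non-iterative} $L$, meaning that $L$ has a finite or infinite set of axioms without nested boxes. The answer, Theorem \ref{main}, depends on two syntactic properties defined below.
\begin{center}
\begin{tabular}{l|c|c}
$L$ & complete & incomplete\\ \hline
at most one active color & $1$ to $4$ & $0$\\
two or more active colors, bounded & $2^{\aleph_0}$ & $0$\\
two or more active colors, unbounded & $2^{\aleph_0}$ & $2^{\aleph_0}$
\end{tabular}
\end{center}
The logics in the first row are Makinson's. In the other rows we produce continuum many logics of countable frames which are \emph{strongly} complete, so the theorem of \cite{GK} is strengthened even for $L=\E$. The incomplete logics we produce have no nontrivial countably complete algebra. Lewis's completeness theorem for non-iterative logics \cite{Lewis} does not settle these questions, since the extensions being counted may have axioms of any depth.

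Two further results concern nested boxes. Theorem \ref{standard} computes both numbers for all combinations of nine standard axioms, including $\ax{B}$, $\ax{4}$ and $\ax{5}$. Theorem \ref{sharp} shows that the table does not extend to arbitrary axioms of depth two. Consistent logics of depth two without frames were already found by Ding and Holliday \cite{DH}; our example has, in addition, continuum many maximal extensions.

The main idea is that a non-iterative axiom constrains each world separately. We can thus extract finite descriptions of single worlds from $L$ and assemble them freely. The formulas $\Box\bot$ and $\Box\top$ then act as propositional constants; that a constant can create infinitely many Post complete normal logics was shown by French \cite{French}. Our completeness lemma is a neighborhood analogue of Bellissima's theorem on the extensions of $\mathbf{KAlt}_n$ \cite{Bellissima}. The incompleteness argument adapts Thomason's use of even and odd numbers \cite{Thomason}, together with the technique of simulating several operators by layers of one frame (see \cite{KW}).

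\paragraph{Preliminaries.}
Formulas are built from countably many variables by $\land,\lnot,\bot,\Box$. We write $\oplus$ for symmetric difference. The \emph{depth} of a formula is its greatest number of nested boxes. A \emph{logic} always means a congruential one: it contains the tautologies and is closed under modus ponens, substitution, and the rule from $\varphi\leftrightarrow\psi$ to $\Box\varphi\leftrightarrow\Box\psi$. The least logic containing $\Gamma$ is $\E+\Gamma$. We shorten `C-Post complete' to \emph{maximal}. By Zorn's lemma every consistent logic has a maximal extension. Clearly there are at most $2^{\aleph_0}$ logics.

A \emph{frame} is a pair $\F=\langle W,N\rangle$ with $W\ne\emptyset$ and $N:W\to\wp(\wp(W))$. The formula $\Box\varphi$ holds at $w$ when the set of worlds satisfying $\varphi$ belongs to $N(w)$. A logic $\Lambda$ is \emph{neighborhood complete} if it is the logic of a class of frames. It is \emph{strongly neighborhood complete} if every $\Lambda$-consistent set of formulas is satisfiable at a world of a frame validating $\Lambda$.

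A \emph{color} is a pair $c=(c_0,c_1)\in\{0,1\}^2$. Reading $0,1$ as $\bot,\top$, put
\[
\kappa_c=(\Box\bot\leftrightarrow c_0)\land(\Box\top\leftrightarrow c_1),
\qquad
\tau(p)=(p\land\Box\top)\lor(\lnot p\land\Box\bot).
\]
The color $c$ is \emph{active} in $L$ if $\kappa_c\to(\Box p\leftrightarrow\tau(p))\notin L$. Informally, $L$ allows the box not to be truth-functional at a world of color $c$. The logic $L$ is \emph{bounded} if for some $n$ it contains
\[
\alt_n=\bigvee_{i=0}^n\bigl(\Box p\leftrightarrow\Box(p\oplus d_i)\bigr),
\qquad\text{where } d_i=q_i\land\bigwedge_{j<i}\lnot q_j .
\]
This formula says that among $n+1$ disjoint changes of $p$, at least one does not affect $\Box p$.

\section{The solution}

A \emph{modal algebra} is a Boolean algebra with an arbitrary unary operation $\Box$. Its logic $\Log(\A)$ consists of the formulas that always take the value $\top$. Every logic is the logic of its Lindenbaum algebra. A frame $\F$ has the same logic as its complex algebra $\F^+=\langle\wp(W),\Box\rangle$, where $\Box X=\{w:X\in N(w)\}$. The \emph{Makinson logics} are the logics of the four two-element algebras. We call a logic \emph{$\sigma$-unsound} if it is valid in no nontrivial modal algebra whose Boolean reduct is $\sigma$-complete. Such a logic has no frames.

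An algebra is \emph{zero-generated} if each of its elements is the value of a variable-free term. We use the following result, stated here in terms of logics.

\begin{lemma}[{\cite[Lemma 2.1]{GK}}]\label{zero}
The maximal logics are exactly the logics of nontrivial, simple, zero-generated modal algebras.
\end{lemma}

A variable of a Boolean function $g:2^n\to2$ is \emph{sensitive} at an input if flipping it changes the value, and \emph{essential} if it is sensitive at some input. The \emph{sensitivity} of $g$ is the largest number of variables sensitive at one input. Besides the finite Ramsey theorem, we need two combinatorial results.
\begin{itemize}
\item \emph{Simon's theorem} \cite{Simon}. A Boolean function of sensitivity at most $s$ has at most $s4^s$ essential variables.
\item \emph{Folkman's theorem} \cite[Section 3.4]{GRS}. For every $n$ there is $N$ with the following property. For every map $\{1,\dots,N\}\to2$ there are positive integers $m_1,\dots,m_n$ such that the sums $\sum_{j\in J}m_j$, for $\emptyset\ne J\subseteq\{1,\dots,n\}$, are at most $N$ and all receive the same value.
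\end{itemize}

We identify ultrafilters of $\A$ with Boolean homomorphisms $A\to2$. A finite set $Z$ of ultrafilters is a \emph{support} of an ultrafilter $u$ if $u(\Box a)$, as a function of $a$, is determined by the values $v(a)$ for $v\in Z$.

\begin{lemma}\label{support}
$\Log(\A)$ is bounded if and only if, for some $m$, every ultrafilter of $\A$ has a support of size at most $m$.
\end{lemma}
\begin{proof}
Suppose $u$ has a support of size at most $m$. Among $m+1$ disjoint elements, one lies in no member of the support. Hence $u$ contains every value of $\alt_m$. This proves one direction.

Conversely, let $\A$ validate $\alt_n$, and fix $u$. On a finite Boolean subalgebra of $A$, the map $a\mapsto u(\Box a)$ is a Boolean function with one variable for each atom. Its sensitivity is at most $n$, so at most $n4^n$ atoms are essential. Choose a finite Boolean subalgebra $A_0$ with the largest possible number of essential atoms, say $a_1,\dots,a_k$.

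In any finite Boolean subalgebra $A_1\supseteq A_0$, each $a_j$ lies above an essential atom, because $a_j$ can be flipped one atom at a time. By the choice of $A_0$ there is exactly one such atom $a_j^{A_1}$, and $A_1$ has no further essential atoms. The same argument gives $a_j^{A_2}\le a_j^{A_1}$ when $A_1\subseteq A_2$. So for each $j$ the elements $a_j^{A_1}$ generate an ultrafilter $v_j$. If $v_j(a)=v_j(a')$ for all $j$, choose $A_1$ containing $a$ and $a'$. These two elements agree on the essential atoms of $A_1$, whence $u(\Box a)=u(\Box a')$.
\end{proof}

\begin{lemma}\label{complete}
Every consistent bounded logic $\Lambda$ is strongly neighborhood complete. If $\Lambda$ is also maximal, it is the logic of a single countable frame.
\end{lemma}
\begin{proof}
Let $W$ be the set of ultrafilters of the Lindenbaum algebra $\A$ of $\Lambda$, and put $\widehat a=\{u:u(a)=1\}$. Choose a support $\supp(u)$ for each $u$. On any finite subset of $W$, each $X\subseteq W$ agrees with some $\widehat a$. Define $\F=\langle W,N\rangle$ by
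\[
X\in N(u)\iff u(\Box a)=1,\quad\text{where }\ \widehat a\cap\supp(u)=X\cap\supp(u).
\]
The choice of $a$ is immaterial, and $a\mapsto\widehat a$ embeds $\A$ into $\F^+$.

Say that a step leads from $u$ to any member of $\supp(u)$. By induction, the truth at $u$ of a formula of depth $k$ depends only on the evaluation at the finitely many worlds reachable from $u$ in at most $k$ steps. On those worlds any evaluation agrees with one whose values have the form $\widehat a$. Therefore $\F$ validates $\Lambda$. A $\Lambda$-consistent set extends to an ultrafilter, where it is true under the evaluation $p\mapsto\widehat p$. This proves strong completeness.

The set $W_0$ of worlds reachable from a fixed world is countable. Give it the neighborhoods $N(v)\cap\wp(W_0)$. Then $X\mapsto X\cap W_0$ is a surjective homomorphism of complex algebras. The logic of the smaller frame is thus a consistent extension of $\Lambda$, and equals $\Lambda$ if $\Lambda$ is maximal.
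\end{proof}

We next describe single worlds. A \emph{table} is a map $f:\wp(I)\to2$, where $I$ is a finite set with a distinguished point $*$. Regard $f$ as the characteristic function of the set of neighborhoods of $*$. An evaluation in $\wp(I)$ then gives every formula of depth at most one a truth value at $*$. The table \emph{satisfies} the formula if this value is always $1$. If $L=\E+\Gamma$, where the members of $\Gamma$ have depth at most one, an \emph{$L$-table} is a table satisfying $\Gamma$.

The \emph{color} of $f$ is $(f(\emptyset),f(I))$. The table is \emph{inert} if $f(X)$ depends only on whether $*\in X$. For $\pi:I\to I'$ preserving $*$, the table $Y\mapsto f(\pi^{-1}Y)$ on $I'$ is a \emph{minor} of $f$. Pulling evaluations back along $\pi$ shows that a minor of an $L$-table is an $L$-table. It has the same color.

\begin{lemma}\label{tables}
Let $L=\E+\Gamma$ be as above.
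\begin{enumerate}[label=\textup{(\alph*)}]
\item A formula of depth at most one that is satisfied by all $L$-tables belongs to $L$.
\item Let $\A$ be a modal algebra based on a field of subsets of $W$. Suppose that for all $w\in W$ and $X_1,\dots,X_k\in A$ there are an $L$-table $f$ on some $I$ and a map $\pi:I\to W$ with $\pi(*)=w$ such that
\[
w\in\Box X_j\iff f(\pi^{-1}X_j)=1\qquad(1\le j\le k).
\]
Then $\A$ validates $L$.
\item A color is active in $L$ if and only if it is the color of a non-inert $L$-table on a two-point set $\{*,o\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\varphi\notin L$, take an algebra validating $L$, an evaluation, and an ultrafilter $u$ omitting the value of $\varphi$. Let $I$ be the set of atoms of the Boolean subalgebra generated by the values of the variables of $\varphi$, and let $*$ be the atom in $u$. Then $X\mapsto u(\Box\bigvee X)$ is an $L$-table refuting $\varphi$.

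(b) Given an axiom, an evaluation and $w$, let the $X_j$ be the values of the formulas to which the axiom applies $\Box$. Pull the evaluation back along $\pi$. The axiom is true at $*$, hence at $w$.

(c) If $c$ is active, (a) gives an $L$-table $f$ of color $c$ and a set $X$ such that either $*\in X$ and $f(X)\ne f(I)$, or $*\notin X$ and $f(X)\ne f(\emptyset)$. Collapsing $X$ and $I\setminus X$ to points gives the required minor. Conversely, given such a table on $\{*,o\}$, form the two-world frame in which each world uses the table, with the other world as $o$. It validates $L$ by (b), and refutes $\kappa_c\to(\Box p\leftrightarrow\tau(p))$.
\end{proof}

Thus, for finite $\Gamma$, the active colors are found by inspecting twelve tables. The next lemma will show that every unbounded non-iterative logic permits worlds that can do a little counting. Write $1+r\omega$ for $\{1,1+r,1+2r,\dots\}$.

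\begin{lemma}\label{count}
Let $\mathcal C$ be a class of Boolean functions of unbounded sensitivity, closed under permuting and identifying variables and under substituting constants. There are $r\ge1$ and $\delta\in2$ such that for every $n\ge1$ some $n$-ary $g_n\in\mathcal C$ satisfies
\[
g_n(z)\ne g_n(\delta,\dots,\delta)\quad\text{whenever}\quad|\{j:z_j\ne\delta\}|\in1+r\omega .
\]
\end{lemma}
\begin{proof}
By the pigeonhole principle and substitution of constants, there is $\delta$ such that $\mathcal C$ has functions of arbitrarily large arity with all variables sensitive at $(\delta,\dots,\delta)$. For a set $J$ of variables, put $g[J]=1$ if flipping $J$ at this input changes the value of $g$, and $g[J]=0$ otherwise. Apply Ramsey's theorem to the subsets of each size up to $m$, and substitute $\delta$ for the variables outside a homogeneous set of size $m$. We get an $m$-ary $g\in\mathcal C$ for which $g[J]$ depends only on $|J|$ and is $1$ on singletons. By K\"onig's lemma there is $\chi:\omega\to2$ with $\chi(0)=0$ and $\chi(1)=1$ such that, for every $m$, some $m$-ary $G_m\in\mathcal C$ has $G_m[J]=\chi(|J|)$ for all $J$.

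Suppose first that, for some $N\ge1$, the word $\chi(i+1)\cdots\chi(i+N)$ always determines $\chi(i)$. The words $w_i=\chi(i)\cdots\chi(i+N-1)$ then satisfy $w_i=F(w_{i+1})$ for a map $F:2^N\to2^N$. Each $w_i$ is in the range of every iterate of $F$, so it lies on a cycle of $F$. With $r=(2^N)!$ we get $w_i=F^r(w_{i+r})=w_{i+r}$. Hence $\chi$ is $1$ on $1+r\omega$, and we take $g_n=G_n$.

Otherwise we show that $r=1$ works. Given $n$, take $N$ from Folkman's theorem. There are $i,i'$ with $\chi(i)\ne\chi(i')$ and $\chi(i+t)=\chi(i'+t)$ for $1\le t\le N$. Choose $m_1,\dots,m_n$ such that $t\mapsto\chi(i+t)$ is constant on their nonempty sums. Exchanging $i$ and $i'$ if necessary, we may assume that this constant differs from $\chi(i)$. In $G_{i+m_1+\dots+m_n}$, substitute $1-\delta$ for $i$ variables and identify the others in blocks of sizes $m_1,\dots,m_n$. The result is the required $g_n$.
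\end{proof}

\begin{theorem}\label{main}
Let $L$ be a consistent non-iterative logic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If at most one color is active in $L$, every maximal extension of $L$ is a Makinson logic.
\item If at least two colors are active, $L$ has $2^{\aleph_0}$ bounded maximal extensions. Each is strongly neighborhood complete and is the logic of a single countable frame.
\item If $L$ is bounded, all its maximal extensions are neighborhood complete. If $L$ is unbounded and at least two colors are active, $L$ has $2^{\aleph_0}$ maximal extensions that are $\sigma$-unsound.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\B$ be a nontrivial, simple, zero-generated algebra validating $L$. By Lemma \ref{zero} it suffices to show that $\B$ has two elements. The four elements $\kappa_c$ partition $\top$. Suppose $\kappa_c\ne\bot$ for an inactive $c$, and let $u$ be an ultrafilter containing $\kappa_c$. Then $u(\Box b)=u(\tau(b))=c_{u(b)}$ for all $b$. So $u$ is a homomorphism onto a two-element modal algebra, and it is injective by simplicity. In the remaining case $\kappa_c=\top$ for the only active color. Then $\{\bot,\top\}$ is a subalgebra, and so it is all of $\B$.

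\medskip
(ii) Define the term
\[
\nx p=p\oplus\Bigl(\bigl(\Box p\oplus\tau(p)\bigr)\lor\bigl(\Box\lnot p\oplus\tau(\lnot p)\bigr)\Bigr).
\]
Let $f$ be a non-inert table on $\{*,o\}$. Say that a world $w$ \emph{uses $f$ with successor $w'$} if $w\in\Box X\iff f(\pi^{-1}X)=1$ for all $X$, where $\pi(*)=w$ and $\pi(o)=w'$. In that case
\begin{equation}\label{next}
w\in\nx X\iff w'\in X.
\end{equation}
Indeed, if $X$ contains both or neither of $w,w'$, the two disjuncts in $\nx X$ are false at $w$. Otherwise they assert, in some order, that $f(\{*\})\ne f(\{*,o\})$ and that $f(\{o\})\ne f(\emptyset)$. At least one of these holds, as $f$ is not inert.

By Lemma \ref{tables}(c) there are non-inert two-point $L$-tables $f_0,f_1$ of different colors. Let $c$ be the color of $f_1$. For real $\alpha\in(0,1)$ consider the binary sequence
\[
s_\alpha(n)=\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor,
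\]
familiar from \cite{MH}. Let $\F_\alpha$ be the frame on $\omega$ in which $n$ uses $f_{s_\alpha(n)}$ with successor $n+1$. It validates $L$ by Lemma \ref{tables}(b). It validates $\alt_2$ because each world consults only two worlds.

By \eqref{next}, $\nx^j\kappa_c$ is true at $n$ exactly when $s_\alpha(n+j)=1$. The number of such $j<k$ is $\lfloor(n+k)\alpha\rfloor-\lfloor n\alpha\rfloor$. So $\F_\alpha$ validates the Boolean combination of $\kappa_c,\dots,\nx^{k-1}\kappa_c$ stating that the number of true formulas in this list differs from $k\alpha$ by less than $1$. The statements for $\alpha$ and $\alpha'$ contradict each other once $k|\alpha-\alpha'|\ge2$. Choosing a maximal extension of the logic of each $\F_\alpha$ therefore gives $2^{\aleph_0}$ distinct bounded maximal logics. Lemma \ref{complete} applies to each of them.

\medskip
(iii) The first assertion follows from Lemma \ref{complete}. Assume now that $L$ is unbounded and has two active colors.

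Identify sets with their characteristic vectors. For a color $c$ and $\varepsilon\in2$, let $\mathcal C(c,\varepsilon)$ consist of the functions
\[
(z_1,\dots,z_n)\mapsto f(\varepsilon,1-\varepsilon,z_1,\dots,z_n),
\]
where $f$ is an $L$-table of color $c$ on $\{*,o,1,\dots,n\}$. By passing to minors we can permute and identify variables in this class. We can also substitute constants, by sending a point to $*$ or to $o$.

By Lemma \ref{tables}(a), each $\alt_n$ is refuted by an $L$-table, and such a table has at least $n+1$ essential points. By Simon's theorem the $L$-tables have unbounded sensitivity. Adding an inessential point $o$ gives a minor, and fixing the value at $*$ to the one in a most sensitive input loses at most one sensitive variable. So one of the eight classes $\mathcal C(c,\varepsilon)$ has unbounded sensitivity. Fix such $c,\varepsilon$, and take $r,\delta,g_n$ from Lemma \ref{count}. Let $f_n$ now denote an $L$-table of color $c$ that gives rise to $g_n$. Fix also a non-inert two-point $L$-table $f'$ whose color is not $c$.

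Put $k=r+4$ and $V=\omega\cup\{\infty\}$, with $\infty\pm1=\infty$. Let $D$ be the Boolean algebra consisting of the finite subsets of $\omega$ and their complements in $V$. Let
\[
W=V\times\{0,\dots,k+1\},
\]
and call $V\times\{i\}$ the $i$th \emph{layer}. Let $A$ consist of those $X\subseteq W$ whose sections $X_i=\{x:(x,i)\in X\}$ all lie in $D$.

Fix $S\subseteq\omega$ and consider the countably infinite index set
\[
J=\{1,2,3\}\cup(S\times\{4\})\cup(\omega\times\{5,\dots,k\}).
\]
For $x\in V$ define $\pi_x:\{*,o\}\cup J\to W$ by
\begin{align*}
\pi_x(*)&=(x,0),&\pi_x(o)&=(x,k+1),&\pi_x(n,i)&=(n,i),\\
\pi_x(1)&=(x-1,1),&\pi_x(2)&=(x+1,2),&\pi_x(3)&=(\infty,3).
\end{align*}
The one exception is $\pi_0(1)$, which is $(0,0)$ if $\delta=\varepsilon$ and $(0,k+1)$ otherwise. Enumerate $J$, and regard $f_n$ as a table on the set $I_n$ consisting of $*$, $o$ and the first $n$ members of $J$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Define $\Box$ on $A$ as follows. For $i\ge1$, the world $(x,i)$ uses $f'$ with successor $(x,i-1)$. On layer $0$,
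\[
(x,0)\in\Box X\iff\{n\ge1:f_n(I_n\cap\pi_x^{-1}X)=1\}\in\mathcal U .
\]

\begin{claim}\label{claim1}
This defines a modal algebra $\A_S$ that validates $L$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim1}]
Let $X\in A$. For $i\ge1$, the section $(\Box X)_i$ is a Boolean combination of $X_i$ and $X_{i-1}$. For all large $x\in\omega$ we have $\pi_x^{-1}X=\pi_\infty^{-1}X$, so $(\Box X)_0\in D$. Thus $\Box X\in A$. Given $x$ and finitely many members of $A$, a single $f_n$ computes $\Box$ at $(x,0)$ on all of them, since $\mathcal U$ is closed under finite intersections. Now apply Lemma \ref{tables}(b).
\end{proof}

We introduce some terms, none of which depends on $S$. Put
\[
\cp_0(p)=\kappa_c\land p,\qquad\cp_{i+1}(p)=\lnot\kappa_c\land\nx\cp_i(p),\qquad\ell_i=\cp_i(\top).
\]
The value of $\kappa_c$ is layer $0$. By \eqref{next}, $\cp_i(X)=X_0\times\{i\}$ for $i\le k+1$, so $\ell_i$ denotes layer $i$. Let $\gamma$ be the join of terms $\ell_i$ whose characteristic function is $\varepsilon$ on layer $0$, $1-\varepsilon$ on layer $k+1$, and $\delta$ on the other layers. Put
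\[
\mu(p_1,\dots,p_k)=\ell_0\land\Bigl(\Box\gamma\oplus\Box\bigl(\gamma\oplus\cp_1(p_1)\oplus\dots\oplus\cp_k(p_k)\bigr)\Bigr).
\]
Identify $Y\in D$ with $Y\times\{0\}$. For $Y_1,\dots,Y_k\in D$ and $x\in V$, let $\nu$ be the number of $j\in J$ with $\pi_x(j)\in\bigcup_{i=1}^k(Y_i\times\{i\})$. The vector of $\pi_x^{-1}\gamma$ is $(\varepsilon,1-\varepsilon,\delta,\delta,\dots)$. So the choice of the $g_n$ gives
\begin{equation}\label{mu}
\nu=0\ \Rightarrow\ x\notin\mu(Y_1,\dots,Y_k),\qquad
\nu\in1+r\omega\ \Rightarrow\ x\in\mu(Y_1,\dots,Y_k).
\end{equation}

Let $h(p)$, $h'(p)$, $\lambda(p)$, $\theta(p)$ be obtained from $\mu$ by putting $p$ in place $1$, $2$, $3$, $4$ respectively, and $\bot$ in the other places. By \eqref{mu},
\begin{align*}
h(Y)&=\{x\ne0:x-1\in Y\},&h'(Y)&=\{x:x+1\in Y\},\\
\lambda(Y)&=\begin{cases}V&\text{if }\infty\in Y,\\ \emptyset&\text{if }\infty\notin Y,\end{cases}
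&\theta(\{n\})&=\begin{cases}V&\text{if }n\in S,\\ \emptyset&\text{if }n\notin S.\end{cases}
\end{align*}
The variable-free term $\zeta_n=h^n(\ell_0\land\lnot h(\ell_0))$ denotes $\{n\}$. Finally let
\[
\rho(p,q)=\mu(\bot,\bot,\bot,\bot,p,q,\dots,q),
\]
with $r-1$ copies of $q$.

\begin{claim}\label{claim2}
The following hold in $\A_S$, where the variables range over the elements below $\ell_0$:
\begin{gather}
h,\ h',\ \lambda\ \text{ preserve }\ \bot,\ \land,\ \lor,\label{e1}\\
h'(h(y))=y,\qquad h(h'(y))=y\land h(\ell_0),\label{e2}\\
\lambda(\ell_0)=\ell_0,\qquad\lambda(h(y))=\lambda(y),\label{e3}\\
\lambda(y)\le\rho\bigl(y\land\lnot h(y),\,h(y)\land\lnot y\bigr),\qquad\rho(\bot,\bot)=\bot,\label{e4}\\
\ell_0\lor\dots\lor\ell_{k+1}=\top.\label{e5}
\end{gather}
\end{claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Only the inequality in \eqref{e4} needs an argument, and we may assume $\infty\in Y$. The maximal intervals of $Y\cap\omega$ consist of some number $m$ of finite intervals and one infinite interval. So $Y\setminus h(Y)$ and $h(Y)\setminus Y$ are subsets of $\omega$ of sizes $m+1$ and $m$. Hence $\nu=(m+1)+(r-1)m=1+rm$ at every $x$, and the right side is $V$ by \eqref{mu}.
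\end{proof}

On replacing each variable $y$ by $y\land\ell_0$, conditions \eqref{e1}--\eqref{e5} become finitely many equations. Let $\psi$ be a single formula expressing them. Since $\nx\bot=\bot$ in every modal algebra, $\ell_0=\bot$ implies $\ell_i=\bot$ for all $i$. By \eqref{e5}, therefore,
\begin{equation}\label{trivial}
\text{an algebra that validates $\psi$ and has $\ell_0=\bot$ is trivial.}
\end{equation}

\begin{claim}\label{claim3}
Every $\sigma$-complete modal algebra validating $\psi$ is trivial.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim3}]
By \eqref{e1} and \eqref{e2}, $h$ is an order isomorphism from $[\bot,\ell_0]$ onto $[\bot,h(\ell_0)]$. So it preserves countable joins. As $\zeta_{n+1}\le h(\ell_0)$, we have $\zeta_0\land\zeta_{n+1}=\bot$. Applying powers of $h$ shows that the $\zeta_n$ are pairwise disjoint. Put
\[
a=\bigvee_n\zeta_{2n},\qquad a'=\bigvee_n\zeta_{2n+1},\qquad b=\ell_0\land\lnot(a\lor a').
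\]
Then $h(a)=a'$ and $a\land a'=\bot$. By \eqref{e1} and \eqref{e3}, the elements $\lambda(a)$ and $\lambda(a')$ are both equal and disjoint. Hence they are $\bot$, and $\lambda(b)=\ell_0$. On the other hand,
\[
h(b)=h(\ell_0)\land\lnot h(a\lor a')=\ell_0\land\lnot\zeta_0\land\lnot\bigvee_{n\ge1}\zeta_n=b.
\]
Now \eqref{e4} gives $\ell_0=\lambda(b)\le\rho(\bot,\bot)=\bot$, and \eqref{trivial} applies.
\end{proof}

\begin{claim}\label{claim4}
If $S\ne T$, every algebra validating both $\Log(\A_S)$ and $\Log(\A_T)$ is trivial.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim4}]
For $n\in S\oplus T$, such an algebra satisfies both $\theta(\zeta_n)=\ell_0$ and $\theta(\zeta_n)=\bot$. Use \eqref{trivial}.
\end{proof}

Choose a maximal extension of each $\Log(\A_S)$. These logics contain $L$ by Claim \ref{claim1}, are $\sigma$-unsound by Claims \ref{claim2} and \ref{claim3}, and are pairwise distinct by Claim \ref{claim4}.
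\end{proof}

All three cases occur. In a monotone logic only $(0,1)$ can be active, and in an antitone logic only $(1,0)$, so part (i) recovers the theorem of Makinson quoted above. The logic $\E+\alt_2$ is bounded and has four active colors. For the last case, take the logic axiomatized by
\[
\Box(p\to q)\to(\Box p\to\Box q),\qquad\Box p\land\Box q\to\Box(p\land q),\qquad\Box p\to p.
\]
Reflexive Kripke frames show that it is unbounded and that $(0,1)$ is active. The two-world frame with $N(w)=\{\{w\}\}$ shows that $(0,0)$ is active. So this logic and all its sublogics, including $\E$, have continuum many maximal extensions of each kind.

\paragraph{Iterative axioms.}
The remaining two theorems are derived from the preceding constructions by relativization. Fix a variable-free term $e$ and a unary term $\beta$. For a modal algebra $\C$, let $\C|e$ be the Boolean algebra $[\bot,e]$ with the operation $x\mapsto e\land\beta(x)$. Define $\varphi^e$ by
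\[
p^e=e\land p,\qquad(\lnot\varphi)^e=e\land\lnot\varphi^e,\qquad(\Box\varphi)^e=e\land\beta(\varphi^e),
\]
the translation commuting with $\land$ and $\bot$. Then $\C|e$ validates $\varphi$ if and only if $\C$ validates $e\to\varphi^e$. In particular, $\Log(\C)$ determines $\Log(\C|e)$. If $\C$ is $\sigma$-complete, so is $\C|e$.

Consider the following standard axioms (see \cite{Chellas}), written without diamonds:
\[
\begin{array}{lll}
\ax M:\ \Box(p\land q)\to\Box p &\ax C:\ \Box p\land\Box q\to\Box(p\land q)&\ax N:\ \Box\top\\
\ax P:\ \lnot\Box\bot&\ax D:\ \lnot(\Box p\land\Box\lnot p)&\ax T:\ \Box p\to p\\
\ax B:\ \lnot p\to\Box\lnot\Box p&\ax 4:\ \Box p\to\Box\Box p&\ax 5:\ \lnot\Box p\to\Box\lnot\Box p.
\end{array}
\]
Sets of these axioms are written as words.

\begin{theorem}\label{standard}
Let $\Gamma$ be any set of these nine axioms. If $\Gamma$ includes one of
\[
\ax{M},\quad\ax{NP},\quad\ax{ND},\quad\ax{NT},\quad\ax{PB},\quad\ax{DB},\quad\ax{TB},\quad\ax{P5},\quad\ax{T5},\quad\ax{CB4},
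\]
then every maximal extension of $\E+\Gamma$ is a Makinson logic. Otherwise $\E+\Gamma$ has $2^{\aleph_0}$ maximal extensions that are strongly neighborhood complete logics of single countable frames, and $2^{\aleph_0}$ maximal extensions that are $\sigma$-unsound.
\end{theorem}

\begin{proof}
Suppose $\Gamma$ includes a listed set, and let $\B$ be a nontrivial, simple, zero-generated algebra validating $\Gamma$. The case of $\ax M$ is covered by Theorem \ref{main}(i). Each of $\ax T$ and $\ax{ND}$ implies $\ax P$. Each of $\ax{PB}$ and $\ax{P5}$ implies $\ax N$, by putting $p=\bot$. Under $\ax{NP}$ the set $\{\bot,\top\}$ is a subalgebra. This leaves $\ax{DB}$ and $\ax{CB4}$.

Put $d=\Box\bot$; then $\ax B$ gives $\Box\lnot d=\top$. Under $\ax{DB}$, the axiom $\ax D$ gives $\Box d=\bot$ and $\Box\top\le\lnot d$, and then $\ax B$ at $d$ gives $\lnot d\le\Box\top$. So $\Box x=x\oplus d$ on $\{\bot,d,\lnot d,\top\}$. Under $\ax{CB4}$, the axiom $\ax 4$ gives $\Box\top=\top$ and $d\le\Box d$, while $\ax C$ gives $\Box d=\Box d\land\Box\lnot d\le d$. So $\Box x=x\lor d$ on the same set. In both cases this set is all of $\B$ and $\Box$ is a Boolean polynomial. Every Boolean congruence is then a congruence of $\B$, and simplicity forces $|B|=2$.

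Now suppose $\Gamma$ includes no listed set. If it contains $\ax P$ or $\ax T$, it is included in $\ax{CPDT4}$. If it contains neither but contains $\ax D$, it is included in $\ax{CD45}$. Otherwise it is included in $\ax{CN45}$, $\ax{CNB5}$ or $\ax{NB45}$. We may thus assume that $\Gamma$ is one of these five sets.

Let $I=\{1,2,3,4\}$, and write its subsets as words. The column of $\Gamma$ below defines an operation $f$ on $\wp(I)$, an operation $f^+$ that differs from $f$ only at $123$, and a Boolean term $t$.
\[
\begin{array}{c|ccccc}
x&\ax{CPDT4}&\ax{CD45}&\ax{CN45}&\ax{CNB5}&\ax{NB45}\\ \hline
\emptyset&\emptyset&13&234&234&1\\
1&1&1&12&I&12\\
2&2&2&23&23&23\\
3&\emptyset&13&34&\emptyset&\emptyset\\
4&\emptyset&34&34&\emptyset&\emptyset\\
12&\emptyset&12&12&\emptyset&12\\
13&13&13&\emptyset&\emptyset&\emptyset\\
14&\emptyset&1&14&134&134\\
23&\emptyset&2&23&2&23\\
24&24&24&\emptyset&\emptyset&\emptyset\\
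34&\emptyset&34&34&\emptyset&234\\
123&\emptyset&1&\emptyset&\emptyset&\emptyset\\
124&\emptyset&2&\emptyset&\emptyset&\emptyset\\
134&13&134&\emptyset&134&134\\
234&2&234&234&2&I\\
I&1&2&I&I&I\\ \hline
f^+(123)&1&12&12&2&1\\
t(b)&b&b&\top&\top&\top
\end{array}
\]
We need three properties of each column.
\begin{enumerate}[label=(F\arabic*)]
\item Both $f$ and $f^+$ validate $\Gamma$, and $f(123)\subsetneq f^+(123)$.
\item None of $123$, $124$, $3$, $4$ is a value of $f$ or $f^+$.
\item The algebra $\langle\wp(I),f\rangle$ is simple.
\end{enumerate}
The first two are read off the table. Here $\ax C$ says that each family $\{x:w\in f(x)\}$ is closed under intersection, and $\ax B$ says that $x\cup f(\lnot f(x))=I$. The axioms $\ax 4$ and $\ax 5$ say that $y\subseteq f(y)$ for every value $y$, and for every complement $y$ of a value, respectively.

For (F3), write $v\leadsto w$ if $w\in f(x)\oplus f(x\cup\{v\})$ for some $x$. A congruence identifying $\{v\}$ with $\emptyset$ then does the same to $\{w\}$, so it suffices that $\leadsto$ be strongly connected. In the first column, $x=1,124,123$ give $2,3,4\leadsto1$, and $x=3,24$ give $1\leadsto w$ for all $w$. In the second, $x=23,12,123$ give $1,3,4\leadsto2$, and $x=134$ gives $2\leadsto w$ for all $w$. In the other three, $x=2$ gives $1\leadsto3$, $x=14$ gives $2\leadsto4$, and $x=124,123$ give $3,4\leadsto w$ for all $w$.

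Put $m_0(p)=p\land\Box\bot$ and $m_1(p)=\Box p\oplus\Box\bot$, and consider the non-iterative logic
\[
L^*=\E+\{m_1(\top),\ m_1(p)\to p,\ m_1(p\land q)\to m_1(p)\}.
\]
On a nontrivial powerset algebra, $L^*$ is valid both when $\Box$ is the universal modality and when it is the negation of that modality. Hence $L^*$ is unbounded, and $(0,1)$ and $(1,0)$ are active in it.

Let $\B$ be a nontrivial, simple, zero-generated algebra validating $L^*$. In $\B$, both $m_i$ are monotone, $m_i(b)\le b$, and $\Box b=m_1(b)\oplus m_0(\top)$. Fix an ultrafilter $\eta$ of $\B$, and put $x_0=123$ and $x_1=124$. Define $\B^\sharp$ on the Boolean algebra $\wp(I)\times B$ by $\Box(x,b)=(F(x,b),G(x,b))$, where
\[
F(x,b)=\begin{cases}f(x)&\text{if }\eta(b)=1,\\f^+(x)&\text{if }\eta(b)=0,\end{cases}
\qquad
G(x,b)=\begin{cases}t(b)\land\lnot m_i(b)&\text{if }x=x_i,\\t(b)&\text{if }x\ne x_0,x_1.\end{cases}
\]

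\begin{claim}\label{claim5}
$\B^\sharp$ validates $\Gamma$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim5}]
We treat each axiom on the assumption that it belongs to $\Gamma$. The case of $\ax N$ is immediate. The axioms $\ax P,\ax D,\ax T$ hold for the operation $(x,b)\mapsto(f^+(x),t(b))$, and they remain true when an operation is decreased pointwise.

For $\ax C$, consider $(x,b)$ and $(x',b')$. If $\eta(b\land b')=1$, all three relevant first coordinates are computed by $f$. Otherwise
\[
F(x,b)\cap F(x',b')\subseteq f^+(x)\cap f^+(x')\subseteq f^+(x\cap x')=F(x\cap x',b\land b').
\]
In the second coordinate we always have $G(x,b)\land G(x',b')\le t(b\land b')$. If $x\cap x'=x_i$, then, as $x_i$ is a coatom, we may assume $x=x_i$. In that case also $G(x,b)\le\lnot m_i(b)\le\lnot m_i(b\land b')$.

Finally, write $\Box(x,b)=(y,d)$. By (F2),
\[
\Box(y,d)=(f(y),t(d)),\qquad\Box\lnot(y,d)=(f(\lnot y),t(\lnot d)),
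\]
and $f^+$ agrees with $f$ at $y$ and $\lnot y$. So $\ax 4$ and $\ax 5$ follow from (F1) and the inequality $z\le t(z)$. The axiom $\ax B$ follows from (F1) and the fact that $t=\top$ in the columns containing $\ax B$.
\end{proof}

\begin{claim}\label{claim6}
$\B^\sharp$ is zero-generated, and $\B^\sharp|e\cong\B$ for terms $e,\beta$ that do not depend on $\B$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim6}]
Write $x$ for $(x,\bot)$ and $x^\bullet$ for $(x,\top)$. Whatever $\B$ and $\eta$ are, we have
\[
\begin{array}{lllll}
\ax{CPDT4}:&\Box I^\bullet=1^\bullet,&\Box234=2,&\Box134^\bullet=13^\bullet,&\Box12^\bullet=\emptyset^\bullet;\\
\ax{CD45}:&\Box\emptyset=13,&\Box I^\bullet=2^\bullet,&\Box4=34,&\Box124^\bullet=2;\\
\ax{CN45}:&\Box\emptyset=234^\bullet,&\Box1=12^\bullet,&\Box2^\bullet=23^\bullet,&\Box13=\emptyset^\bullet;\\
\ax{CNB5}:&\Box\emptyset=234^\bullet,&\Box234^\bullet=2^\bullet,&\Box2^\bullet=23^\bullet,&\Box3=\emptyset^\bullet;\\
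\ax{NB45}:&\Box\emptyset=1^\bullet,&\Box1^\bullet=12^\bullet,&\Box2=23^\bullet.
\end{array}
\]
In each row, every argument is a Boolean combination of earlier values, and the values generate $\wp(I)\times\{\bot,\top\}$. So there are variable-free terms for all $(x,\bot)$ and for $e=(\emptyset,\top)$. For $z=(\emptyset,b)$,
\[
z\land\lnot\Box\bigl((x_i,\bot)\lor z\bigr)=(\emptyset,m_i(b)).
\]
As $\Box b=m_1(b)\oplus m_0(\top)$, some term $\beta$ sends each $(\emptyset,b)$ to $(\emptyset,\Box b)$. Thus $\B^\sharp|e\cong\B$. Since $\B$ is zero-generated, every $(\emptyset,b)$ is also the value of a variable-free term.
\end{proof}

\begin{claim}\label{claim7}
$\B^\sharp$ is simple.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim7}]
Let $\equiv$ be a congruence other than the identity, and let $K$ be the ideal of elements congruent to the bottom. Then $K$ contains a nonzero element of the form $(x,\bot)$ or $(\emptyset,b)$. In the second case, the simplicity of $\B^\sharp|e$ gives $e\in K$. Then $(123,\bot)\equiv(123,\top)$, and applying $\Box$ puts $(f^+(123)\oplus f(123),\bot)$ in $K$. So in either case $K$ contains a nonzero $(x,\bot)$.

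Because $F(x,\top)=f(x)$, the ideal $\{x:(x,\bot)\in K\}$ determines a congruence of $\langle\wp(I),f\rangle$. By (F3), $(I,\bot)\in K$. Hence $(124,\top)\equiv(I,\top)$. Now $G(124,\top)=\bot$ and $G(I,\top)=\top$, so $e\in K$. Therefore $K$ is the whole algebra.
\end{proof}

By these claims and Lemma \ref{zero}, $\Log(\B^\sharp)$ is a maximal extension of $\E+\Gamma$, and it determines $\Log(\B)$.

Suppose $\Log(\B)$ is bounded. The ultrafilters of $\B^\sharp$ are the four given by points of $I$ and those given by ultrafilters $u$ of $\B$. Each of the former is supported by those four and $\eta$. Each of the latter is supported by those four, $u$, and a support of $u$ in $\B$. By Lemma \ref{support}, $\Log(\B^\sharp)$ is bounded, so Lemma \ref{complete} applies to it.

Suppose instead that $\Log(\B)$ is $\sigma$-unsound. If a nontrivial $\sigma$-complete $\C$ validated $\Log(\B^\sharp)$, maximality would give $\Log(\C)=\Log(\B^\sharp)$. Then $\C|e$ would be a $\sigma$-complete algebra with logic $\Log(\B)$, which is impossible. So $\Log(\B^\sharp)$ is $\sigma$-unsound.

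Theorem \ref{main}, applied to $L^*$, supplies $2^{\aleph_0}$ logics $\Log(\B)$ of each kind.
\end{proof}

It remains to show that the depth restriction in Theorem \ref{main} cannot be relaxed in general.

\begin{theorem}\label{sharp}
There is a logic with two axioms, each of depth at most two, that has $2^{\aleph_0}$ maximal extensions and no neighborhood complete consistent extension.
\end{theorem}
\begin{proof}
Take the algebras $\A_S$ and the formula $\psi$ from the proof of Theorem \ref{main}(iii), with $L=\E$. Define $\A_S'$ on $\wp(\{1,2\})\times A$ by
\begin{align*}
\Box(\emptyset,\bot)&=(\emptyset,\top),&\Box(\emptyset,\top)=\Box(12,\bot)&=(1,\bot),\\
\Box(12,\top)&=(12,\bot),&\Box(1,a)=\Box(2,\lnot a)&=(\emptyset,\Box a),
\end{align*}
and let all other values be the bottom element. Then $\Box\top=\lnot\Box\bot$, while $\Box z=\Box\lnot z$ for $z\ne\bot,\top$. So the depth-one term
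\[
U(p)=p\land(\Box p\oplus\Box\lnot p)
\]
sends $\top$ to $\top$ and every other element to $\bot$. With $e=\Box\bot$ and $\beta(p)=\Box(\Box e\lor(p\land e))$ we have $\A_S'|e\cong\A_S$. Therefore each $\A_S'$ validates
\[
\varphi=(e\to\psi^e)\land\lnot U(\lnot e).
\]

Introduce a new variable $q_\xi$ for each subformula $\Box\xi$ of $\varphi$. For a subformula $\xi$, let $\xi^\circ$ result from replacing its outermost boxed subformulas by the corresponding variables. The formula
\[
\varphi^\flat=\Bigl(\bigwedge_{\Box\xi}U(q_\xi\leftrightarrow\Box\xi^\circ)\Bigr)\to\varphi^\circ
\]
has depth two. In $\A_S'$ its antecedent is $\bot$ unless $q_\xi=\Box\xi^\circ$ for every $\xi$, and in that case $\varphi^\circ$ has the same value as $\varphi$. So each $\A_S'$ validates $L_2=\E+\{U(\top),\varphi^\flat\}$. Substituting $\Box\xi$ for $q_\xi$ shows that $\varphi\in L_2$.

If $\C$ validates $L_2$ and $\C|e$ is trivial, then $e=\bot$ in $\C$. Both $U(\top)$ and its negation then hold, so $\C$ is trivial. With Claim \ref{claim3} this shows that $L_2$ is $\sigma$-unsound, so none of its consistent extensions is neighborhood complete. With Claim \ref{claim4} it shows that $\Log(\A_S')$ and $\Log(\A_T')$ have no common consistent extension when $S\ne T$. Hence $L_2$ has $2^{\aleph_0}$ maximal extensions.
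\end{proof}

\noindent Theorems \ref{main} and \ref{standard} answer both of Fritz's questions above every non-iterative logic and above every combination of the nine axioms. In both families, a single maximal extension other than Makinson's already forces continuum many strongly complete ones. By Theorem \ref{sharp}, this is false for arbitrary logics of depth two. The axiom $\Box(p\to q)\to(\Box p\to\Box q)$ falls under Theorem \ref{main}, but we have not classified its combinations with $\ax B$, $\ax 4$ and $\ax 5$.

\begin{thebibliography}{99}

\bibitem{Bellissima} F.~Bellissima, On the lattice of extensions of the modal logics $KAlt_n$, \emph{Archive for Mathematical Logic} 27 (1988), 107--114.

\bibitem{Chellas} B.~F.~Chellas, \emph{Modal Logic: An Introduction}, Cambridge University Press, 1980.

\bibitem{DH} Y.~Ding and W.~H.~Holliday, Another problem in possible world semantics, in \emph{Advances in Modal Logic} 13, College Publications, 2020.

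\bibitem{French} R.~French, Denumerably many Post-complete normal modal logics with propositional constants, \emph{Notre Dame Journal of Formal Logic} 53 (2012), 549--556.

\bibitem{Fritz} P.~Fritz, Post completeness in congruential modal logics, in \emph{Advances in Modal Logic} 11, College Publications, 2016, 288--301.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{GK} Z.~Gyenis and K.~Krawczyk, Uncountably many maximally consistent neighborhood complete congruential modal logics, arXiv:2609.04508, 2026.

\bibitem{GMO} Z.~Gyenis, Z.~Moln\'ar and \"O.~\"Ozt\"urk, More on modal logics and deduction, arXiv:2603.17724, 2026.

\bibitem{Humberstone} L.~Humberstone, Note on extending congruential modal logics, \emph{Notre Dame Journal of Formal Logic} 57 (2016), 95--103.

\bibitem{KW} M.~Kracht and F.~Wolter, Simulation and transfer results in modal logic -- a survey, \emph{Studia Logica} 59 (1997), 149--177.

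\bibitem{Krawczyk} K.~Krawczyk, work of 2026 on neighborhood unsound C-Post complete logics, Theorem 4.1, as reported in \cite{GK}.

\bibitem{Lewis} D.~Lewis, Intensional logics without iterative axioms, \emph{Journal of Philosophical Logic} 3 (1974), 457--466.

\bibitem{Makinson} D.~Makinson, Some embedding theorems for modal logic, \emph{Notre Dame Journal of Formal Logic} 12 (1971), 252--254.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories, \emph{American Journal of Mathematics} 62 (1940), 1--42.

\bibitem{Simon} H.-U.~Simon, A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute nondegenerated Boolean functions, in \emph{Foundations of Computation Theory}, Lecture Notes in Computer Science 158, Springer, 1983, 439--444.

\bibitem{Thomason} S.~K.~Thomason, Semantic analysis of tense logics, \emph{Journal of Symbolic Logic} 37 (1972), 150--158.

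\end{thebibliography}

\end{document}
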